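# The high Mach number limit for large critical data: a sharp criterion and optimal rates, uniformly in time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the barotropic Navier–Stokes equations in $\mathbb R^d$, $d\ge2$, with pressure $\varepsilon^2P(\rho)$ and data in critical Besov spaces. Ni and Zhang justified the limit $\varepsilon\to0$ for small data, with an $O(\varepsilon)$ error on bounded time intervals, one derivative below the critical level, for $d\ge3$. We replace smallness by a necessary and sufficient condition, which allows arbitrarily large densities. The velocity converges in the critical norm uniformly for $t\ge0$. For generic integrable data the exact rate is $\varepsilon$ if $d=2$, $\varepsilon^2|\log\varepsilon|$ if $d=3$, and $\varepsilon^2$ if $d\ge4$. On bounded time intervals it is $\varepsilon^2$ in every dimension. The density does not in general converge uniformly in time, and we identify its corrector.

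## 1. Introduction

Let $d\ge2$, $\mu>0$, $\nu:=2\mu+\lambda>0$ and $\mathcal A=\mu\Delta+(\mu+\lambda)\nabla\operatorname{div}$. For $\varepsilon\ge0$ we consider, in $\mathbb R^d$,
$$
\partial_t\rho+\operatorname{div}(\rho u)=0,\qquad \rho(\partial_tu+u\cdot\nabla u)-\mathcal Au+\varepsilon^2\nabla P(\rho)=0. \tag{NS$_\varepsilon$}
$$
Here $\varepsilon$ is the inverse Mach number, and (NS$_0$) is the pressureless system. We put $p=P-P(1)$ and assume
$$
P\in C^\infty(0,\infty),\qquad P'(1)>0,\qquad (r-1)p(r)>0\ \text{ for } r\ne1. \tag{1.1}
$$
This covers all laws with $P'>0$, and some non-monotone ones.

**Notation.** Put $n=d/2$, $B^s=\dot B^s_{2,1}(\mathbb R^d)$ and $\|f\|_s=\sum_j2^{js}\|\dot\Delta_jf\|_{L^2}$. Let
$$E^s(I)=C_b(I;B^s)\cap L^1(I;B^{s+2}),\qquad E=E^{n-1},\qquad E^s_T=E^s([0,T]),\qquad E_T=E([0,T]).$$
By interpolation, $E^s\subset L^qB^{s+2/q}$ for $1\le q\le\infty$.

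Data $(\rho_0,u_0)$ are *admissible* if $\rho_0-1\in B^n$, $\inf\rho_0>0$ and $u_0\in B^{n-1}$. A *solution* on $[0,T]$ satisfies $\log\rho\in C([0,T];B^n)$ and $u\in E_T$. Admissible data generate a unique maximal solution, whose lifespan we denote by $T^*_\varepsilon$ (see §2).

### Previous results

Ni and Zhang [12] treat a quadratic pressure law and data with $\|\rho_0-1\|_{n-1}+\|\rho_0-1\|_n+\|u_0\|_{n-1}$ small. They prove global bounds uniform in $\varepsilon$, and convergence to (NS$_0$) by compactness. For $d\ge3$ and an $O(\varepsilon)$ initial discrepancy they obtain
$$\|\rho^\varepsilon-\rho\|_{L^\infty_TB^{n-1}}+\|u^\varepsilon-u\|_{E^{n-2}_T}\le C_T\,\varepsilon .$$
They point out that their error estimate reaches neither $T=\infty$ nor $d=2$.

Danchin [6] studies the high viscosity limit. After a change of time scale, it is (NS$_\varepsilon$) with an initial velocity tending to zero. For densities close to $1$ in $B^n$, he proves convergence with rates to a damped transport equation. He also shows that this limit equation is globally well-posed for large data. Global existence for Navier–Stokes with large density is left there for later work [6, Remark 1.2]. Both papers stay within the small-data regime of [3].

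Global pressureless flows were constructed for small critical data by Li, Ni and Zhang [11], and for large densities with small velocities by H. Xu [15], Danchin [5], and L. Xu and Zhong [16]. For a fixed pressure, global solutions with large density oscillations are known under energy-type smallness conditions [10, 14, 16, 17]. Those results require more than critical regularity and do not treat convergence as $\varepsilon\to0$.

### New results

Let $\mathcal G$ be the set of admissible data whose maximal *pressureless* solution satisfies
$$\int_0^{T_0^*}\|u\|_{n+1}\,dt<\infty .$$
Such a solution is global. Let $\Phi_\tau$ be the flow on $(0,\infty)$ of the ODE $r'=-r\,p(r)/\nu$.

**Theorem 1.** *Let $(\rho_0,u_0)$ and $(\rho^\varepsilon_0,u_0^\varepsilon)$ be admissible data such that, as $\varepsilon\to0$,*
$$\delta_\varepsilon:=\|\rho_0^\varepsilon-\rho_0\|_n+\|u_0^\varepsilon-u_0\|_{n-1}\to0,\qquad \varepsilon\|\rho_0^\varepsilon-1\|_{n-1}\to0 .$$
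*Let $(\rho,u)$ and $(\rho^\varepsilon,u^\varepsilon)$ be the maximal solutions of* (NS$_0$) *and* (NS$_\varepsilon$)*, and let $X$, $X^\varepsilon$ be the flows of $u$, $u^\varepsilon$.*

**(a)** *$(\rho_0,u_0)\in\mathcal G$ if and only if $\liminf_{\varepsilon\to0}\int_0^{T^*_\varepsilon}\|u^\varepsilon\|_{n+1}\,dt<\infty$.*

*Suppose $(\rho_0,u_0)\in\mathcal G$. Then the following hold for small $\varepsilon$, with $C$ independent of $t$ and $\varepsilon$.*

**(b)** *The solution $(\rho^\varepsilon,u^\varepsilon)$ is global, and*
$$\sup_{t\ge0}\big(\|\log\rho^\varepsilon\|_n+\varepsilon\|\rho^\varepsilon-1\|_{n-1}\big)+\|u^\varepsilon\|_{E(\mathbb R_+)}\le C .$$

**(c)** *$u^\varepsilon\to u$ in $L^\infty(\mathbb R_+;B^{n-1})$. Suppose moreover that $0<\sigma\le2$, $\sigma<d-1$, $u_0\in B^{n-1-\sigma}$, and $\rho_0^\varepsilon-1$ is bounded in $B^{n-\max(1,\sigma)}$. Then*
$$\sup_{t\ge0}\|u^\varepsilon(t)-u(t)\|_{n-1}\le C(\delta_\varepsilon+\varepsilon^\sigma).$$

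**(d)** *For all $t\ge0$,*
$$\|u^\varepsilon-u\|_{E_t}\le C(\delta_\varepsilon+\varepsilon^2t),\qquad \|(\rho^\varepsilon-\rho)(t)\|_{n-1}\le C\big(\|\rho_0^\varepsilon-\rho_0\|_{n-1}+\sqrt t\,(\delta_\varepsilon+\varepsilon^2t)\big).$$
*Also $\rho^\varepsilon-\rho\to0$ in $C([0,T];B^n)$ for every finite $T$.*

**(e)** *We have*
$$\sup_{t\ge0,\ y\in\mathbb R^d}\Big|\rho^\varepsilon(t,X^\varepsilon(t,y))-\Phi_{\varepsilon^2t}\big(\rho(t,X(t,y))\big)\Big|\to0 .$$
*Under the additional hypotheses in* (c)*, this supremum is at most $C(\delta_\varepsilon+\varepsilon^{\min(1,\sigma)})$.*

The corrector in (e) is necessary. As $t\to\infty$, $\rho(t,X(t,\cdot))$ converges uniformly to some $\rho_\infty$, whereas $\Phi_\tau\to1$ locally uniformly as $\tau\to\infty$. Hence
$$\liminf_{\varepsilon\to0}\ \sup_{t\ge0}\|\rho^\varepsilon(t)-\rho(t)\|_{L^\infty}\ge\|\rho_\infty-1\|_{L^\infty}.$$

**Theorem 2 (exact rates).** *Let $(\rho_0^\varepsilon,u_0^\varepsilon)=(\rho_0,u_0)\in\mathcal G$, with $\rho_0-1\in L^1$ and $u_0\in L^1$. Put*
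$$r_2(\varepsilon)=\varepsilon,\qquad r_3(\varepsilon)=\varepsilon^2|\log\varepsilon|,\qquad r_d(\varepsilon)=\varepsilon^2\quad(d\ge4).$$
*For small $\varepsilon$ the following hold.*

**(a)** *$\sup_{t\ge0}\|u^\varepsilon-u\|_{n-1}\le C\,r_d(\varepsilon)$.*

**(b)** *If $\rho_0\not\equiv1$ and $T>0$, then $\sup_{t\le T}\|u^\varepsilon-u\|_{n-1}\ge c_T\,\varepsilon^2$ with $c_T>0$.*

**(c)** *If $d\in\{2,3\}$ and $\int\rho_0u_0\,dx\neq0$, then $\sup_{t\ge0}\|u^\varepsilon-u\|_{n-1}\ge c\,r_d(\varepsilon)$ with $c>0$.*

We do not claim that all admissible data lie in $\mathcal G$. The next theorem gives explicit classes of large data.

**Theorem 3 (large data).**

**(a)** *$\mathcal G$ is open in the $B^n\times B^{n-1}$ topology, and contains $(\rho_0,0)$ for every admissible $\rho_0$.*

**(b)** *For each $q\in[2,\infty)$ there is $c_q>0$ such that $(1,u_0)\in\mathcal G$ whenever $u_0\in B^{n-1}$ and $\|u_0\|_{\dot B^{d/q-1}_{q,1}}\le c_q$. No bound on $\|u_0\|_{n-1}$ is required.*

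**(c)** *For every $M$ there is $\eta(M)>0$ such that, for every $\varepsilon>0$, admissible data with*
$$\|\log\rho_0\|_n\le M,\qquad \|u_0\|_{n-1}+\varepsilon\|\rho_0-1\|_{n-1}\le\eta(M)$$
*generate a global solution of* (NS$_\varepsilon$)*.*

Part (c) removes the smallness of $\|\rho_0-1\|_n$ from the global existence theorems of [3] and [12]. It also answers the existence question in [6, Remark 1.2]. Indeed, the substitution $(\rho,u)(t,x)=(\rho',\Gamma u')(\Gamma t,x)$ turns the system with viscous operator $\Gamma\mathcal A$ and pressure $P$ into (NS$_{1/\Gamma}$) with data $(\rho_0,u_0/\Gamma)$. So all admissible data with $\rho_0-1\in B^{n-1}$ give global solutions when $\Gamma$ is large.

**Method.** We compare $u^\varepsilon$ with $u$ up to times of order $\varepsilon^{-2}$, using a variant of the effective velocity of Hoff and Haspot [9, 8]. A time-weighted bound on the acceleration of the limit flow avoids the usual loss of one derivative, also when $d=2$. On this time scale the density follows, up to small errors, the damped transport equation of [6]. We linearize its damping exactly and use a Vishik-type estimate [13] to show that a large density perturbation becomes small in $B^n$. The small-data theory then applies.

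## 2. Standard facts

**Products** [2, Ch. 2]. We have $B^n\subset L^\infty$ and
$$\|fg\|_{s_1+s_2-n}\le C\|f\|_{s_1}\|g\|_{s_2}\qquad(s_1,s_2\le n,\ s_1+s_2>0).$$
Also $\|fg\|_n\le C(\|f\|_{L^\infty}\|g\|_n+\|g\|_{L^\infty}\|f\|_n)$, and $B^n$ acts by multiplication on $\dot H^s$ for $|s|<n$. If $\phi$ is smooth and $\phi(0)=0$, then $\|\phi(f)\|_n\le C\|f\|_n$, where $C$ depends only on $\phi$ and on a compact interval containing the range of $f$.

In particular, if $\|\log\rho\|_n\le M$, each smooth function of $\rho$ is a multiplier of $B^s$, $-n<s\le n$, with norm at most $C(M)$. The same rules hold in the Chemin–Lerner spaces $\widetilde L^qB^s$, normed by $\sum_j2^{js}\|\dot\Delta_jf\|_{L^q_tL^2}$, with Hölder's rule for the time exponents.

**Transport** [2, Ch. 3]. Let $v\in E_T$, $D_t=\partial_t+v\cdot\nabla$ and $U(t)=\int_0^t\|v\|_{n+1}$. For $-n<s\le n+1$, the solution of $D_tg=h$ is continuous in $B^s$ and
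$$\|g(t)\|_s\le e^{CU(t)}\Big(\|g(0)\|_s+\int_0^t\|h\|_s\Big). \tag{2.1}$$
For $s\le n$ the same holds for $\partial_tg+\operatorname{div}(gv)=h$. If $\rho$ solves the continuity equation with velocity $v$, then $D_t\log\rho=-\operatorname{div}v$. Thus $\|\log\rho(t)\|_n$ is controlled by $\|\log\rho(0)\|_n+U(t)$.

We also need the tame form
$$\|g(t)\|_n\le\|g(0)\|_n+\int_0^t\Big(\|h\|_n+C\|\nabla v\|_{L^\infty}\|g\|_n+C\|g\|_{L^\infty}\|v\|_{n+1}\Big). \tag{2.2}$$
It follows from the $L^2$ estimate for $\dot\Delta_jg$ and Bony's decomposition
$$[v\cdot\nabla,\dot\Delta_j]g=[T_{v^i},\dot\Delta_j]\partial_ig+T'_{\partial_i\dot\Delta_jg}v^i-\dot\Delta_jR(v^i,\partial_ig)-\dot\Delta_jT_{\partial_ig}v^i .$$
The first three terms contribute $C\|\nabla v\|_{L^\infty}\|g\|_n$, since $n>0$. The last contributes $C\|\nabla g\|_{\dot B^{-1}_{\infty,\infty}}\|v\|_{n+1}\le C\|g\|_{L^\infty}\|v\|_{n+1}$.

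**Local theory** [4]. For any smooth pressure, including $0$, admissible data of any size generate a unique local solution.

If $\int_0^{T^*_\varepsilon}\|u\|_{n+1}<\infty$, then $T^*_\varepsilon=\infty$. Indeed, $\log\rho$ is then bounded in $B^n$, and the equation gives
$$\|\partial_tu\|_{n-1}\le C(1+\|u\|_{n+1})(1+\|u\|_{n-1}).$$
If $T^*_\varepsilon$ were finite, Gronwall's lemma would give $u\in E_{T^*_\varepsilon}$. Then $\log\rho\in C([0,T^*_\varepsilon];B^n)$, and the solution could be continued.

**Small data** ([3]; see [7] for the version with Chemin–Lerner norms). Let $\varepsilon=1$ and $b=\rho-1$. There is $\eta_0>0$ such that, if $D_0:=\|(b_0,u_0)\|_{n-1}+\|b_0\|_n\le\eta_0$, the solution is global and, on $\mathbb R_+$,
$$\|(b,u)\|_{\widetilde L^\infty B^{n-1}}+\|b\|_{\widetilde L^\infty B^n}+\|(b,u)\|_{\widetilde L^2B^n}+\|u\|_{L^1B^{n+1}}\le CD_0. \tag{2.3}$$
The $\widetilde L^2$ bound follows by interpolation from the bounds stated there, in which the low frequencies of $b$ lie in $L^1B^{n+1}$ and the high frequencies in $L^1B^n$.

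Constants may always depend on $d,\mu,\lambda,P$ and the regularity indices.

## 3. Maximal regularity with a large density

The first lemma is of the type proved by H. Xu [15]. We give a short proof of the version we need.

**Lemma 3.1.** *Let $\rho_*=\rho_*(x)$ satisfy $\|\log\rho_*\|_n\le M$, and let $|s|<n$. The problem $\rho_*\partial_tz-\mathcal Az=f$, $z(0)=z_0$, has a unique solution in $E^s_T$, and*
$$\|z\|_{E^s_T}\le C(M)\big(\|z_0\|_s+\|f\|_{L^1_TB^s}\big), \tag{3.1}$$
*with a constant independent of $T$.*

*Proof.* The operator $L=-\rho_*^{-1}\mathcal A$, with domain $H^2$, is self-adjoint, nonnegative and injective on $\mathcal H=L^2(\rho_*dx)$. We claim that, for $z\in L^2$,
$$\|L^{r/2}z\|_{\mathcal H}\approx\|z\|_{\dot H^r},\qquad -n<r<n+2 .$$
This is clear for $r=0,2$, and follows for $0<r<2$ from the Heinz–Kato inequality. For $2<r<n+2$ it follows inductively from $\|Lz\|_{\dot H^{r-2}}\approx\|z\|_{\dot H^r}$, which holds because $\rho_*^{\pm1}$ are multipliers of $\dot H^{r-2}$. For $-n<r<0$, duality in $\mathcal H$ gives $\|L^{r/2}z\|_{\mathcal H}\approx\|\rho_*z\|_{\dot H^r}\approx\|z\|_{\dot H^r}$.

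Let $\hat z_0$ be supported where $|\xi|\approx2^j$. By the spectral theorem,
$$\|e^{-tL}z_0\|_{\dot H^r}\le Ct^{-(r-r')/2}\,2^{jr'}\|z_0\|_{L^2},\qquad -n<r'\le r<n+2 .$$
Choose $\gamma>0$ with $-n<s-3\gamma$ and $s+\gamma<n$. Apply this bound with $r=r'=s\pm\gamma$, and then with $r=s+2\pm\gamma$ and $r'\in\{r,\,r-2-2\gamma\}$. Since $\|g\|_r^2\le C\|g\|_{\dot H^{r-\gamma}}\|g\|_{\dot H^{r+\gamma}}$, we get
$$\|e^{-tL}z_0\|_s\le C2^{js}\|z_0\|_{L^2},\qquad \|e^{-tL}z_0\|_{s+2}\le C2^{j(s+2)}(1+4^jt)^{-1-\gamma}\|z_0\|_{L^2}.$$

Integrate in $t$ and sum over dyadic blocks. Then $e^{-tL}$ extends to a $C_0$-semigroup on $B^s$ with $\|e^{-tL}z_0\|_{E^s(\mathbb R_+)}\le C\|z_0\|_s$. By density, its generator equals $-L$ on $B^s\cap B^{s+2}$. Duhamel's formula now gives existence, uniqueness and (3.1). ∎

Next we use Lagrangian coordinates, as in [4]. Let $v\in E_T$, let $\rho$ solve $\partial_t\rho+\operatorname{div}(\rho v)=0$, and assume
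$$\|\log\rho(0)\|_n+U(T)\le M. \tag{3.2}$$
Let $X$ be the flow of $v$, and put $F=\nabla X$, $J=\det F$ and $\bar z=z\circ X$.

By (2.1), composition with $X(t)^{\pm1}$ is bounded on $B^s$ for $-n<s\le n$, and is strongly continuous in $t$. The equation $\partial_tF=(\nabla v\circ X)F$ in the algebra $\mathbb R+B^n$ gives
$$\|F-I\|_n+\|F^{-1}-I\|_n\le C(M)U(t).$$
Hence $\|\bar z\|_{E_T^s}\approx\|z\|_{E^s_T}$ for $-n<s\le n-1$.

By Piola's identity and $J\bar\rho=\rho(0)$, the equation
$$\rho D_tz-\mathcal Az=f \tag{3.3}$$
is equivalent to
$$\rho(0)\,\partial_t\bar z-\mathcal A_F\bar z=J\bar f,\qquad \mathcal A_F=\operatorname{div}(\mathbb M(F)\nabla\,\cdot\,). \tag{3.4}$$
Here $\mathcal A_I=\mathcal A$, and the entries of $\mathbb M(F)$ are polynomials in those of $F$ and $F^{-1}$. For matrix fields $F,F'$ with the above bounds, and $-n<s\le n-1$,
$$\|(\mathcal A_F-\mathcal A_{F'})\bar z\|_s\le C(M)\|F-F'\|_n\|\bar z\|_{s+2}. \tag{3.5}$$

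**Lemma 3.2.** *Assume* (3.2)*, and let $z_0\in B^{n-1}$ and $f\in L^1_TB^{n-1}$. Then* (3.3) *has a unique solution $z\in E_T$ with $z(0)=z_0$. It satisfies* (3.1) *for every $-n<s\le n-1$, with a constant independent of $T$. The same holds for* (3.4)*.*

*Proof.* We have $\|\log\rho(t)\|_n\le C(M)$ on $[0,T]$. Split $[0,T]$ into at most $1+M/\eta$ intervals on each of which $\int\|v\|_{n+1}\le\eta$. On each interval use the Lagrangian coordinates based at its left endpoint.

By (3.5), the operator $\mathcal A_F-\mathcal A:B^{s+2}\to B^s$ has norm at most $C(M)\eta$ there. For $\eta=\eta(M,s)$ small, Lemma 3.1 and the contraction principle apply in $E$, and also in $E\cap E^s$ when the right side of (3.1) is finite. Concatenating the intervals proves the statement for (3.3). The global change of variables gives it for (3.4). ∎

## 4. Pressureless flows

For a solution on $[0,T)$, $T\le\infty$, define its size
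$$S_T(\rho,u)=\|\log\rho(0)\|_n+\|u(0)\|_{n-1}+\int_0^T\|u\|_{n+1}\,dt .$$
For a pressureless solution write $\dot u=\partial_tu+u\cdot\nabla u=\rho^{-1}\mathcal Au$.

**Lemma 4.1.** *Let $(\rho,u)$ solve* (NS$_0$) *with $S_T\le M$. For $0\le t_0<T$,*
$$\|u\|_{E([t_0,T))}+\int_{t_0}^T\sqrt{t-t_0}\,\|\dot u\|_n\,dt\le C(M)\|u(t_0)\|_{n-1}. \tag{4.1}$$
*If $T=\infty$, then $\|u(t)\|_{n-1}\to0$ as $t\to\infty$. Moreover, for $0<\sigma\le2$ with $\sigma<d-1$,*
$$\|u\|_{E^{n-1-\sigma}(\mathbb R_+)}+\sup_{t>0}t^{\sigma/2}\|u(t)\|_{n-1}\le C(M)\|u_0\|_{n-1-\sigma}. \tag{4.2}$$

*Proof.* We may take $t_0=0$. The bound in $E$ is Lemma 3.2 with $v=z=u$.

For the weighted bound we use Angenent's parameter trick [1]. For $\frac12<\alpha<1$ put
$$\bar u_\alpha(t)=\alpha\bar u(\alpha t),\qquad F_\alpha(t)=F(\alpha t)=I+\int_0^t\nabla\bar u_\alpha .$$
Then $\zeta=\bar u_\alpha-\bar u$ satisfies $\zeta(0)=(\alpha-1)u_0$ and
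$$\rho_0\partial_t\zeta-\mathcal A_F\zeta=(\alpha-1)\mathcal A_{F_\alpha}\bar u_\alpha+(\mathcal A_{F_\alpha}-\mathcal A_F)\bar u_\alpha .$$
By Lemma 3.2 and (3.5),
$$\|\zeta\|_{E_t}\le C(1-\alpha)\|u_0\|_{n-1}+C\int_0^t\|\bar u_\alpha\|_{n+1}\|\zeta\|_{E_\tau}\,d\tau .$$
Gronwall's lemma gives $\|\zeta\|_{E_t}\le C(1-\alpha)\|u_0\|_{n-1}$.

As $\alpha\to1$, $\zeta/(\alpha-1)$ converges in $B^{n-1}$ to $\bar u+t\partial_t\bar u$ for a.e. $t$. Since $\partial_t\bar u=\dot u\circ X$, Fatou's lemma gives $\int t\|\dot u\|_{n+1}\,dt\le C\|u_0\|_{n-1}$. Now (4.1) follows from
$$\int\sqrt t\,\|\dot u\|_n\le\Big(\int\|\dot u\|_{n-1}\Big)^{1/2}\Big(\int t\|\dot u\|_{n+1}\Big)^{1/2}.$$

Let $z$ solve (3.3) with $v=u$ and $f=0$. Lemma 3.2 bounds $z$ in $E^{n-1-\sigma}\subset L^{2/\sigma}B^{n-1}$. It also gives $\|z(t)\|_{n-1}\le C\|z(\tau)\|_{n-1}$ for $\tau\le t$. So (4.2) holds for every such $z$, in particular for $u$. Finally, $u_0$ can be approximated in $B^{n-1}$ by elements of $B^{n-1}\cap B^{n-3/2}$. By linearity of (3.3), $\|u(t)\|_{n-1}\to0$. ∎

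Let $T=\infty$. Averaging (4.1) over $t_0\in(0,\tau)$ gives
$$\|u\|_{E([\tau,\infty))}\le\frac{C}{\tau}\int_0^1\|u\|_{n-1}\,dt,\qquad0<\tau\le1. \tag{4.3}$$
Now integrate (4.1) over $t_0\in(0,N)$ against $dt_0$ and against $t_0^{-1/2}dt_0$. Using (4.3) for $t_0\ge1$, we obtain
$$\int_0^Nt\|u\|_{n+1}\le C(M,N)\int_0^1\|u\|_{n-1},\qquad \int_0^Nt\|\dot u\|_n\le C(M,N)\int_0^1t^{-1/2}\|u\|_{n-1}. \tag{4.4}$$

## 5. Comparison without loss of derivatives

In §§5–7, $(\rho,u)$ solves (NS$_0$) and $(\varrho,v)$ solves (NS$_\varepsilon$). We write $D_t=\partial_t+v\cdot\nabla$, $U(t)=\int_0^t\|v\|_{n+1}$ and
$$b=\varrho-1,\qquad z=v-u,\qquad\delta=\|\varrho_0-\rho_0\|_n+\|v_0-u_0\|_{n-1}.$$
Subtracting the equations gives
$$\varrho D_tz-\mathcal Az=-\varepsilon^2\nabla p(\varrho)-\mathcal R,\qquad \mathcal R=(\varrho-\rho)\dot u+\varrho\,z\cdot\nabla u, \tag{5.1}$$
$$\partial_t(\varrho-\rho)+\operatorname{div}\big((\varrho-\rho)u\big)=-\operatorname{div}(\varrho z). \tag{5.2}$$

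Suppose both solutions have size $S_T\le N$. By (5.2) and (2.1), $\varrho-\rho$ is the sum of two terms. The contribution of the initial value is bounded in $B^n$ by $C\delta$. The contribution of the source is bounded in $B^{n-1}$ by $C\int_0^t\|z\|_n$. Therefore
$$\|\mathcal R(t)\|_{n-1}\le C\|u\|_{n+1}\big(\delta+\|z\|_{n-1}\big)+C\|\dot u\|_n\int_0^t\|z\|_n. \tag{5.3}$$
Put $\beta(t)=\|u\|_{n+1}+\sqrt t\,\|\dot u\|_n$. By (4.1), $\int_0^T\beta\le C(N)$.

**Lemma 5.1.** *Let $\varepsilon\ge0$, and suppose both solutions have size $S_T\le N$. With $C=C(N)$, for $t\le T$,*
$$\|z\|_{E_t}\le C(\delta+\varepsilon^2t),\qquad\|(\varrho-\rho)(t)\|_{n-1}\le C\big(\|\varrho_0-\rho_0\|_{n-1}+\sqrt t\,\|z\|_{E_t}\big).$$

*Proof.* Since $\int_0^t\|z\|_n\le\sqrt t\,\|z\|_{E_t}$, (5.3) gives $\|\mathcal R\|_{n-1}\le C\beta\,(\delta+\|z\|_{E_t})$. Also $\|\nabla p(\varrho)\|_{n-1}\le C$. Apply Lemma 3.2 to (5.1), and then Gronwall's lemma. The density bound follows from (5.2). ∎

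*Remark.* If $d\ge3$, then $\|\mathcal R\|_{n-2}\le C\|u\|_{n+1}(\|\varrho-\rho\|_{n-1}+\|z\|_{n-2})$. Under the hypotheses of [12], the same proof with $s=n-2$ bounds $\|\varrho-\rho\|_{L^\infty_TB^{n-1}}+\|z\|_{E_T^{n-2}}$ by $C(\|\varrho_0-\rho_0\|_{n-1}+\|z(0)\|_{n-2})+C_T\varepsilon^2$.

**From here to the end of §7 we take $\varepsilon=1$ and $b_0\in B^{n-1}$.** The general case will follow by scaling. Since $\partial_tb=-\operatorname{div}(\varrho v)$, $b$ is continuous with values in $B^{n-1}$. Define
$$K=\nabla(\nu\Delta-1)^{-1},\qquad V=Kp(\varrho),\qquad w=v-u-V .$$
Then
$$\mathcal AV=\nabla p(\varrho)+V,\qquad \operatorname{div}V=\frac{p(\varrho)}\nu+\frac1\nu(\nu\Delta-1)^{-1}p(\varrho). \tag{5.4}$$
Inspection of the symbols gives
$$\|Kf\|_r\le C\|f\|_{r'}\quad\text{if }|r-r'|\le1,\qquad\|(\nu\Delta-1)^{-1}f\|_n\le C\|f\|_{n-1}. \tag{5.5}$$

Fix $k\in[1,2]$ with $k<d$. We use the following norm on $B^{n-1}+B^{n-k}$:
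$$|f|_k=\sum_j\min\big(2^{j(n-1)},2^{j(n-k)}\big)\|\dot\Delta_jf\|_{L^2}.$$
Since $n-k>-n$, $B^n$ acts on this space by multiplication. The errors will be measured by
$$\omega=\omega_1=\delta+\|b_0\|_{n-1}+\int_0^1\big(\|u\|_{n-1}+\|u\|_n\big)dt$$
and, for $k>1$, by
$$\omega_k=\delta+|b_0|_k+\int_0^1\big(\|u\|_{n-1}+\|u\|_{n+1-k}\big)dt+\omega\int_0^1t^{-1/2}\|u\|_{n-1}\,dt .$$
The case $k>1$ is needed only for the sharper rates.

**Lemma 5.2.** *Suppose $S_\infty(\rho,u)\le N$, $S_T(\varrho,v)\le N$ and $T\le N$. With $C=C(N)$,*
$$\|w\|_{E_T}+\sup_{[0,T]}\big(|b|_k+\|z\|_{n-1}\big)\le C\omega_k, \tag{5.6}$$
$$\|z\|_{L^2_TB^n}+\|\operatorname{div}z-p(\varrho)/\nu\|_{L^1_TB^n}\le C\omega. \tag{5.7}$$

*Proof.* The function $p(\varrho)$ is $b$ times a smooth function of $\varrho$. So (5.5) gives
$$\|V\|_{n-1}+\|V\|_{n+1-k}\le C|b|_k,\qquad \|V\|_n\le C\|b\|_{n-1},\qquad\|V\|_{n+k-1}+\|V\|_{n+1}\le C .$$
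In particular $w\in E_T$. By (5.1) and (5.4),
$$\varrho D_tw-\mathcal Aw=V-\varrho D_tV-\mathcal R .$$

Both $\partial_tb=-\operatorname{div}(\varrho v)$ and $\partial_tp(\varrho)=P'(\varrho)\partial_tb$ are bounded in $B^{n-k}$ by $C\|v\|_{n+1-k}$. Moreover $\|v\cdot\nabla V\|_{n-1}\le C\|v\|_{n+1-k}\|V\|_{n+k-1}$. Hence
$$|\partial_tb|_k+\|\varrho D_tV\|_{n-1}\le C\|v\|_{n+1-k}\le C\big(\|u\|_{n+1-k}+\|w\|_{n+1-k}+|b|_k\big).$$

Let $Z(t)=\|w\|_{E_t}+\sup_{[0,t]}|b|_k$. Inserting $z=w+V$ in (5.3) gives
$$\|\mathcal R\|_{n-1}\le C\beta\,(\delta+Z)+Ct\|\dot u\|_n\sup_{[0,t]}\|b\|_{n-1}.$$
Apply Lemma 3.2 to $w$. Use $\|w\|_{n+1-k}\le\eta\|w\|_{n+1}+C_\eta\|w\|_{n-1}$ with $\eta$ small, and absorb the first term. This yields
$$Z(t)\le C\Big(\delta+|b_0|_k+\int_0^t\|u\|_{n+1-k}\Big)+C\int_0^t(1+\beta)Z+C\int_0^t\tau\|\dot u\|_n\sup_{[0,\tau]}\|b\|_{n-1}\,d\tau .$$

The first bracket is at most $C\omega_k$, by (4.3). If $k=1$, the last integrand is at most $\sqrt N\beta Z$, and Gronwall's lemma gives $Z\le C\omega$. If $k>1$, the case $k=1$ and (4.4) bound the last integral by $C\omega_k$, and Gronwall's lemma gives $Z\le C\omega_k$. This proves (5.6).

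Estimate (5.7) follows from the case $k=1$, together with $z=w+V$, (5.4) and (5.5). ∎

## 6. Relaxation of a large density

The following is a variant of Vishik's estimate [13]. It does not require the map to preserve measure.

**Lemma 6.1.** *Let $Y$ be a bijection of $\mathbb R^d$ such that $Y$ and $Y^{-1}$ have Lipschitz constants at most $e^\Lambda$. Then*
$$\sum_i\|\dot\Delta_i(f\circ Y)\|_{L^\infty}\le C(1+\Lambda)\|f\|_n .$$

*Proof.* Let $f_j=(\dot\Delta_jf)\circ Y$ and $c_j=2^{jn}\|\dot\Delta_jf\|_{L^2}$. Then
$$\|f_j\|_{L^\infty}\le Cc_j,\qquad\|f_j\|_{L^2}\le e^{n\Lambda}2^{-jn}c_j,\qquad\|\nabla f_j\|_{L^\infty}\le Ce^\Lambda2^jc_j .$$
Bernstein's inequalities give
$$\|\dot\Delta_if_j\|_{L^\infty}\le Cc_j\min\big\{1,\ (e^\Lambda2^{i-j})^n,\ e^\Lambda2^{j-i}\big\}.$$
The sum over $i$ is at most $C(1+\Lambda)c_j$. Now sum over $j$. ∎

Put $\kappa=P'(1)/\nu$ and
$$\Theta(r)=(r-1)\exp\int_1^r\Big(\frac{P'(1)}{s\,p(s)}-\frac1{s-1}\Big)ds .$$
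By (1.1) the integrand is smooth on $(0,\infty)$. We have $\Theta(1)=0$, $\Theta'>0$ and $rp(r)\Theta'(r)=P'(1)\Theta(r)$. Thus $\Theta(\Phi_t(r))=e^{-\kappa t}\Theta(r)$.

By the continuity equation, $\theta=\Theta(\varrho)$ satisfies
$$D_t\theta+\kappa\theta=G,\qquad G=-\varrho\,\Theta'(\varrho)\,g,\qquad g=\operatorname{div}v-p(\varrho)/\nu. \tag{6.1}$$

**Lemma 6.2.** *For every $M_1$ there is $C_1=C_1(M_1)$, and for every $N$ there is $\eta_1=\eta_1(M_1,N)>0$, with the following property. If*
$$\|\log\varrho(0)\|_n\le M_1,\qquad T+U(T)\le N,\qquad\int_0^T\big(\|v-V\|_{n+1}+\|b\|_{n-1}\big)dt\le\eta_1,$$
*then $\|b(t)\|_n\le C_1e^{-\kappa t}$ on $[0,T]$, and $U(T)\le C_1$.*

The point is that $C_1$ does not depend on $N$.

*Proof.* Let $Y$ be the flow of $v$. By (5.4) and (5.5), $\|g\|_{L^1_TB^n}\le C(M_1,N)\eta_1$. We can therefore choose $\eta_1\le1$ so that
$$\int_0^Te^{\kappa t}\big(\|g\|_{L^\infty}+\|G\|_n+\|G\circ Y\|_n\big)dt\le1 .$$
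From now on, constants depend only on $M_1$.

We have $D_t\log\varrho=-p(\varrho)/\nu-g$, and $p(\varrho)$ has the sign of $\log\varrho$. So $\|\log\varrho(t)\|_{L^\infty}\le\|\log\varrho(0)\|_{L^\infty}+1$. Thus $\varrho$ takes values in a compact interval depending only on $M_1$. On that interval $b$ and $p(\varrho)$ are smooth functions of $\theta$ vanishing at $0$.

Integrating (6.1) along $Y$ gives $\|\theta\circ Y\|_n\le Ce^{-\kappa t}$. Hence
$$\|\theta\|_{L^\infty}+\|p(\varrho)\circ Y\|_n\le Ce^{-\kappa t}.$$

Let $\Lambda(t)=\int_0^t\|\nabla v\|_{L^\infty}$. The symbol of $\nabla K$ is of order zero, so $\nabla K$ is uniformly bounded in $L^\infty$ on dyadic blocks. Applying Lemma 6.1 to $p(\varrho)=(p(\varrho)\circ Y)\circ Y^{-1}$, we get
$$\Lambda'\le C\sum_i\|\dot\Delta_ip(\varrho)\|_{L^\infty}+C\|v-V\|_{n+1}\le C(1+\Lambda)e^{-\kappa t}+C\|v-V\|_{n+1}.$$
Therefore $\Lambda(T)\le C$.

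By (5.5), $\|v\|_{n+1}\le C\|\theta\|_n+\|v-V\|_{n+1}$. Apply (2.2) to $e^{\kappa t}\theta$, which is bounded in $L^\infty$. For $y(t)=e^{\kappa t}\|\theta(t)\|_n$ this gives
$$y(t)\le C+C\int_0^t\big(\|\nabla v\|_{L^\infty}+e^{-\kappa\tau}\big)y(\tau)\,d\tau .$$
So $y\le C$, and both conclusions follow. ∎

## 7. The global estimate

**Proposition 7.1.** *Fix $k$ as in §5. For every $M$ there are $\eta,C>0$ with the following property. If $S_\infty(\rho,u)\le M$ and $\omega\le\eta$, then the solution $(\varrho,v)$ of* (NS$_1$) *is global and*
$$\sup_{t\ge0}\|\log\varrho\|_n+\|v\|_{E(\mathbb R_+)}\le C, \tag{7.1}$$
$$\sup_{t\ge0}\big(\|v-u\|_{n-1}+|b|_k\big)\le C\omega_k, \tag{7.2}$$
$$\sup_{t,y}\big|\varrho(t,Y(t,y))-\Phi_t\big(\rho(t,X(t,y))\big)\big|\le C\omega. \tag{7.3}$$
*Here $X$ and $Y$ are the flows of $u$ and $v$.*

*Proof.* We run the argument both for the given $k$ and for $k=1$.

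**Step 1: reaching the small-data regime.** For small $\eta$ we have $\|\log\varrho_0\|_n+\|v_0\|_{n-1}\le M+1$. By (2.1) and (5.5) there is $M_1=M_1(M)\ge1$ such that
$$U(t)\le M+2\quad\Longrightarrow\quad\|\log\varrho(t)\|_n+\|V(t)\|_{n+1}\le M_1 .$$
Put $\tau=1/(2M_1)$, and take $C_1=C_1(M_1)$ from Lemma 6.2. Choose $T_*\ge1$ with $C_1e^{-\kappa(T_*-\tau)}\le\eta_0/2$. Set
$$U_*=M+3+C_1,\qquad N=T_*+U_*+M+1 .$$
None of these constants depends on $\eta$.

Let $T\le T_*$ lie in the lifespan, and suppose $U(T)\le U_*$. Lemma 5.2 gives $\|w\|_{E_T}\le C\omega\le1$ for small $\eta$. Hence
$$U(t)\le M+1+\int_0^t\|V\|_{n+1}.$$
By continuity and the choice of $\tau$, we get $U\le M+\frac32$ on $[0,\min(\tau,T)]$.

If $T>\tau$, then $v-V=u+w$, (4.3) and (5.6) give, for small $\eta$,
$$\int_\tau^T\big(\|v-V\|_{n+1}+\|b\|_{n-1}\big)dt\le C\omega\le\eta_1(M_1,N).$$
So Lemma 6.2 applies on $[\tau,T]$. In either case $U(T)\le U_*-1$.

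By continuity and the continuation criterion, the solution exists on $[0,T_*]$, and (5.6) and (5.7) hold there. Moreover $\|b(T_*)\|_n\le\eta_0/2$. By (5.6) and (4.3),
$$\|(b,v)(T_*)\|_{n-1}\le C\omega\le\eta_0/2,\qquad |b(T_*)|_k+\|v(T_*)\|_{n-1}\le C\omega_k. \tag{7.4}$$
The small-data theorem applies from time $T_*$. This proves global existence and (7.1).

**Step 2: the velocity for $t\ge T_*$.** Estimate (2.3) gives only $v=O(\eta_0)$, so we need a lower-order estimate. A related one appears in [6]. The momentum $m=\varrho v$ satisfies
$$\partial_tb+\operatorname{div}m=0,\qquad\partial_tm-\mathcal Am+P'(1)\nabla b=\operatorname{div}H,$$
where
$$\operatorname{div}H=-\operatorname{div}(m\otimes v)-\mathcal A\Big(\frac b\varrho\,m\Big)-\nabla\big(p(\varrho)-P'(1)b\big).$$
The energy estimate for each dyadic block on $[T_*,\infty)$ reads
$$\|\dot\Delta_j(b,m)\|_{L^\infty L^2}+\|\nabla\dot\Delta_jm\|_{L^2L^2}\le C\|\dot\Delta_j(b,m)(T_*)\|_{L^2}+C\|\dot\Delta_jH\|_{L^2L^2}.$$

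Let $W$ be the sum of the left sides with the weights defining $|\cdot|_k$. It is finite by (2.3). The function $p(\varrho)-P'(1)b$ is $b^2$ times a smooth function of $\varrho$. By the product rules, the three terms of $H$ contribute at most
$$C\big(\|v\|_{\widetilde L^2B^n}+\|b\|_{\widetilde L^\infty B^n}+\|b\|_{\widetilde L^2B^n}\big)W\le C\eta_0W .$$
This constant is independent of $M$, so we may assume from the outset that $C\eta_0\le\frac12$. Then (7.4) gives $W\le C\omega_k$.

Since $k\le2$, we have $\|v\|_{n-1}\le C(|m|_k+|\nabla m|_k)$. So for every $t\ge T_*$ there is $t_1\in[t-1,t]$ with $t_1\ge T_*$ and
$$\|v(t_1)\|_{n-1}+|b(t_1)|_k\le C\omega_k .$$
(For $t\le T_*+1$ take $t_1=T_*$.) Apply Lemma 5.2 on $[t_1,t_1+1]$, using as reference the stationary pressureless solution $(\varrho(t_1),0)$. It gives $\|v(t)\|_{n-1}\le C\omega_k$. Together with (4.3), this proves (7.2).

The same application with $k=1$ and $t_1=t$ gives, by (5.7),
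$$\int_t^{t+1}\|\operatorname{div}v-p(\varrho)/\nu\|_n\le C\omega,\qquad t\ge T_*. \tag{7.5}$$

**Step 3: the density.** Fix $y$. Put $h(\ell)=p(e^\ell)/\nu$, and let $\Psi_t=\log\circ\,\Phi_t\circ\exp$ be the flow of $\ell'=-h(\ell)$. Define
$$\ell=\log\varrho(t,Y),\qquad \ell_0=\log\rho(t,X),\qquad \tilde\ell=\Psi_t(\ell_0).$$
These functions are uniformly bounded, and
$$\ell'=-h(\ell)-\operatorname{div}u(t,Y)-\big(\operatorname{div}z-p(\varrho)/\nu\big)(t,Y),$$
$$\tilde\ell'=-h(\tilde\ell)-\Psi_t'(\ell_0)\operatorname{div}u(t,X).$$

On $[0,T_*]$ we have $|\Psi_t'(\ell_0)-1|\le Ct$. By (5.7),
$$|X-Y|\le C\int_0^t\|z\|_{L^\infty}\le C\sqrt t\,\omega .$$
Also $\|\nabla^2u\|_{L^\infty}\le C\|\mathcal Au\|_n\le C\|\dot u\|_n$. Gronwall's lemma, (5.7), (4.1) and (4.4) give
$$\sup_{[0,T_*]}|\ell-\tilde\ell|\le C\omega+C\omega\int_0^{T_*}\sqrt t\,\|\dot u\|_n+C\int_0^{T_*}t\|u\|_{n+1}\le C\omega .$$

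For $t\ge T_*$, integrate (6.1) along $Y$ and use (7.5):
$$\Theta(e^{\ell(t)})=e^{-\kappa(t-T_*)}\Theta(e^{\ell(T_*)})+O(\omega)=e^{-\kappa t}\Theta(e^{\ell_0(T_*)})+O(\omega).$$
By (4.3), $\ell_0(t)=\ell_0(T_*)+O(\omega)$. So the right side equals $\Theta(\Phi_t(e^{\ell_0(t)}))+O(\omega)$. Since $\Theta$ is bi-Lipschitz on compact intervals, (7.3) follows. ∎

## 8. Proofs of the theorems

The scaling
$$\tilde\rho(t,x)=\rho(t/\varepsilon^2,x/\varepsilon),\qquad\tilde u(t,x)=\varepsilon^{-1}u(t/\varepsilon^2,x/\varepsilon) \tag{8.1}$$
maps (NS$_\varepsilon$) to (NS$_1$) and preserves (NS$_0$). We have $\|f(\cdot/\varepsilon)\|_s\approx\varepsilon^{n-s}\|f\|_s$. Up to constants independent of $\varepsilon$, the scaling therefore preserves $S_\infty$, $\delta$ and the norm of $E(\mathbb R_+)$. Also
$$\|\tilde\rho_0-1\|_{n-k}\approx\varepsilon^k\|\rho_0-1\|_{n-k},\qquad\|\tilde u_0\|_{n-1-\sigma}\approx\varepsilon^\sigma\|u_0\|_{n-1-\sigma}.$$
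Below, $\omega$ and $\omega_k$ refer to the rescaled solutions.

### Proof of Theorem 1

Let $(\rho_0,u_0)\in\mathcal G$. For $0<\tau<1$, (4.1) gives
$$\int_0^1\big(\|\tilde u\|_{n-1}+\|\tilde u\|_n\big)dt\le C\sqrt\tau+C\|u(\tau/\varepsilon^2)\|_{n-1}.$$
Let $\varepsilon\to0$ and then $\tau\to0$. Lemma 4.1 and the hypotheses on the data show that $\omega\to0$. Proposition 7.1 with $k=1$ then gives (b), the convergence statements in (c) and (e), and the "only if" part of (a).

*Rates in (c) and (e).* Put $k=\max(1,\sigma)$. By (4.2), $\|\tilde u\|_{E^{n-1-\sigma}}\le C\varepsilon^\sigma$. Hence
$$\int_0^1\|\tilde u\|_r\,dt\le C\varepsilon^\sigma\qquad\text{for } n-1-\sigma\le r\le n+1-\sigma .$$
If $\sigma\le1$, this gives $\omega\le C(\delta_\varepsilon+\varepsilon^\sigma)$.

If $\sigma>1$, the hypotheses also hold with $\sigma$ replaced by $1$, so $\omega\le C(\delta_\varepsilon+\varepsilon)$. Moreover $\|u(t)\|_{n-1}\le C(1+t)^{-\sigma/2}$, so that
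$$\int_0^1t^{-1/2}\|\tilde u\|_{n-1}\,dt\le C\varepsilon\int_0^\infty t^{-1/2}\|u\|_{n-1}\,dt\le C\varepsilon. \tag{8.2}$$
Thus $\omega_k\le C(\delta_\varepsilon+\varepsilon^\sigma)$ in all cases. The rates follow from (7.2) and (7.3).

*Part (d).* The two inequalities follow from (b) and Lemma 5.1.

For the last assertion, let $\mathcal T^\varepsilon(g_0,h)$ and $\mathcal T(g_0,h)$ solve the transport equations with datum $g_0$, source $h$, and velocities $u^\varepsilon$ and $u$. These operators are uniformly bounded from $B^n\times L^1_TB^n$ to $C([0,T];B^n)$. If $(g_0,h)$ also lies in $B^{n+1}\times L_T^1B^{n+1}$, then
$$(\mathcal T^\varepsilon-\mathcal T)(g_0,h)=\mathcal T^\varepsilon\big(0,(u-u^\varepsilon)\cdot\nabla\mathcal T(g_0,h)\big)\to0 .$$
By density, $\mathcal T^\varepsilon\to\mathcal T$ strongly. Finally $\log\rho^\varepsilon=\mathcal T^\varepsilon(\log\rho_0^\varepsilon,-\operatorname{div}u^\varepsilon)$, and both arguments converge. This proves (d).

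*The "if" part of (a).* Suppose $\int_0^{T^*_\varepsilon}\|u^\varepsilon\|_{n+1}\le N$ along a sequence $\varepsilon\to0$. These solutions are global. For each $T<T^*_0$, Lemma 5.1 gives $u^\varepsilon\to u$ in $E_T$, so $\int_0^T\|u\|_{n+1}\le N$. Hence $(\rho_0,u_0)\in\mathcal G$. ∎

### Proof of Theorem 2

Note that $L^1\cap B^r\subset B^s$ for $-n<s\le r$. So Theorem 1(c) applies with every allowed $\sigma$. Taking $\sigma=2$ proves (a) for $d\ge4$.

*Proof of (b).* Suppose that $z=u^\varepsilon-u$ is $o(\varepsilon^2)$ in $L^\infty_TB^{n-1}$ along a sequence. Interpolation with Theorem 1(d) gives $z=o(\varepsilon^2)$ in $L^2_TB^n$. Then (5.3) gives $\mathcal R=o(\varepsilon^2)$ in $L^1_TB^{n-1}$.

In (5.1), write $\varrho D_tz=\partial_t(\varrho z)+\operatorname{div}(\varrho v\otimes z)$, divide by $\varepsilon^2$, and pass to the limit in distributions. We get $\nabla p(\rho)=0$ on $(0,T)$. Since $p(\rho)$ is continuous and vanishes at spatial infinity, (1.1) forces $\rho_0\equiv1$. This is a contradiction.

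*Preparation for $d=2,3$.* We work with the rescaled solutions, denoted by $(\rho,u)$ and $(\varrho,v)$, on the time interval $(0,1)$. Put $a=\rho-1$ and, from now on, $m=\rho u$. Set
$$(\sigma,Q)=(\tfrac34,\varepsilon^{9/8})\ \text{ if }d=2,\qquad(\sigma,Q)=(1,\varepsilon^2)\ \text{ if }d=3 .$$
In both cases $n-2\sigma=-\frac12$, $\varepsilon^{2\sigma}\le Q$ and $Q=o(r_d(\varepsilon))$. Let $r\in\{n-1,\frac12\}$.

By (4.2), (7.2) and $\partial_ta=-\operatorname{div}m$,
$$\omega+\|u\|_{L^1B^n}+\|u\|_{L^2B^{n-\sigma}}+\|(a,b)\|_{L^\infty B^{n-1}}\le C\varepsilon^\sigma .$$
Interpolating with the $B^n$ bound when $d=2$, we get $\|(a,b)\|_{L^\infty B^r}\le CQ\varepsilon^{-\sigma}$. The product rules and scaling now give
$$\|(au,bu)\|_{L^1B^r}+\|u\otimes u\|_{L^1B^{-1/2}}+\|b^2\|_{L^\infty B^{-1/2}}+\|a(0)\|_{-1/2}\le CQ. \tag{8.3}$$

We have $\partial_tm-\mathcal Am=-\operatorname{div}(\rho u\otimes u)-\mathcal A(au)$. Apply Duhamel's formula on each dyadic block and use $2^{j(r+1)}\min(1,4^{-j})\le2^{-j/2}$. This gives
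$$\|m-e^{t\mathcal A}m(0)\|_{L^1B^r}\le C\|u\otimes u\|_{L^1B^{-1/2}}+C\|au\|_{L^1B^r}\le CQ. \tag{8.4}$$

*Proof of (a) for $d=2,3$.* We have $\|m(0)\|_{L^1}\le C\varepsilon^{d-1}$ and $\|m(0)\|_{n-1}\le C$. Use the first bound for $2^j\le1/\varepsilon$ and the second for $2^j>1/\varepsilon$:
$$\|e^{t\mathcal A}m(0)\|_{L^1B^r}\le C\varepsilon^{d-1}\sum_{2^j\le1/\varepsilon}2^{j(r+n)}\min(1,4^{-j})+C\varepsilon^{n+1-r}\le Cr_d(\varepsilon).$$
With (8.4), this gives $\|u\|_{L^1B^r}\le Cr_d(\varepsilon)$.

Take $k=n+\frac12$, so that $n+1-k=\frac12$. By (8.3), $|b_0|_k\le\|a(0)\|_{-1/2}\le CQ$. Also
$$\int_0^1t^{-1/2}\|u\|_{n-1}\,dt\le C\varepsilon^\sigma .$$
This follows from (4.2) if $d=2$, and from (8.2) if $d=3$. Therefore $\omega_k\le Cr_d(\varepsilon)$, and (7.2) proves (a).

*Proof of (c).* Let $e_\varepsilon=\sup_t\|z\|_{n-1}$, where $z=v-u$. Define the seminorm
$$\|f\|^h=\sum_{j\ge0}2^{j(n-2)}\|\dot\Delta_jf\|_{L^2}.$$
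It is dominated by both $\|f\|_{-1/2}$ and $\|f\|_{n-1}$. Put
$$m'=\varrho v-\rho u=\varrho z+(b-a)u,$$
$$\Sigma=\varrho v\otimes v-\rho u\otimes u=\varrho z\otimes v+\varrho u\otimes z+(b-a)u\otimes u .$$
By (8.3),
$$\int_0^1\big(\|m'\|_{n-1}+\|\Sigma\|^h\big)dt\le C(e_\varepsilon+Q).$$

The difference of the momentum equations is
$$\nabla p(\varrho)=\mathcal Az-\partial_tm'-\operatorname{div}\Sigma,\qquad m'(0)=0 .$$
Multiply by $1-t$ and integrate over $(0,1)$. We obtain
$$\Big\|\int_0^1(1-t)\,p(\varrho)\,dt\Big\|^h\le C(e_\varepsilon+Q).$$
By (8.3), we may replace $p(\varrho)$ by $P'(1)b$ here. Moreover $b(t)=a(0)-\operatorname{div}\int_0^t(m+m')$. Using (8.3) and (8.4), we find
$$\|f\|^h\le C(e_\varepsilon+Q),\qquad f:=\int_0^1(1-t)\int_0^t\operatorname{div}e^{s\mathcal A}m(0)\,ds\,dt .$$

For $|\xi|\ge\frac12$ we have
$$|\hat f(\xi)|\approx\varepsilon^{d-1}|\xi|^{-2}\big|\xi\cdot\widehat{\rho_0u_0}(\varepsilon\xi)\big|,$$
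where $\rho_0u_0$ is the unscaled initial momentum. Its Fourier transform is continuous and nonzero at the origin. So every $j$ with $1\le2^j\le c/\varepsilon$ contributes at least $c\,\varepsilon^{d-1}2^{j(d-3)}$ to $\|f\|^h$. Summing gives $\|f\|^h\ge c\,r_d(\varepsilon)$. Since $Q=o(r_d(\varepsilon))$, part (c) follows. ∎

### Proof of Theorem 3

**(a)** The pair $(\rho_0,0)$ is a stationary solution of (NS$_0$), so it lies in $\mathcal G$.

For openness, let $S_\infty(\rho,u)\le M$, and let $(\varrho,v)$ be a pressureless solution whose data are at a small distance $\delta$. As long as $\int_0^t\|v\|_{n+1}\le M+1$, Lemma 5.1 with $\varepsilon=0$ gives
$$\int_0^t\|v\|_{n+1}\le M+C(M)\delta\le M+\tfrac12 .$$
By continuity this bound holds on the whole lifespan.

**(b)** Since $\rho_0=1$, (3.4) reads
$$\partial_t\bar u-\mathcal A\bar u=\operatorname{div}\big((\mathbb M(F)-\mathbb M(I))\nabla\bar u\big),\qquad F=I+\int_0^t\nabla\bar u .$$
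Let $\alpha(t)=\int_0^t\|\nabla\bar u\|_{\dot B^{d/q}_{q,1}}$ and $\gamma(t)=\int_0^t\|\nabla\bar u\|_n$. Both are finite and continuous on the lifespan.

The space $\dot B^{d/q}_{q,1}$ is an algebra contained in $L^\infty$. While $\alpha$ is small, constant-coefficient maximal regularity and the tame product rule give
$$\alpha\le Cc_q+C\alpha^2,\qquad\gamma\le C\|u_0\|_{n-1}+C\alpha\gamma .$$
For small $c_q$ it follows that $\alpha\le2Cc_q$ and $\gamma\le2C\|u_0\|_{n-1}$ on the whole lifespan.

The function $\phi=\nabla u\circ X=(\nabla\bar u)F^{-1}$ satisfies $\int_0^t\|\phi\|_n\le C\gamma$ and $\int_0^t\|\phi\|_{L^\infty}\le C\alpha$. Put $U(t)=\int_0^t\|u\|_{n+1}$. For fixed $t$, apply (2.2) to the transport equation with datum $\phi(t)$ and no source:
$$\|\nabla u(t)\|_n\le C\big(\|\phi(t)\|_n+\|\phi(t)\|_{L^\infty}U(t)\big).$$
Hence $U\le C\gamma+C\alpha U$. For small $c_q$, $U$ is bounded, so $(1,u_0)\in\mathcal G$.

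**(c)** Rescale by (8.1), and apply Proposition 7.1 with $k=1$ and the stationary reference solution $(\tilde\rho_0,0)$. Its size is at most $CM$, and $\omega\le C(\|u_0\|_{n-1}+\varepsilon\|\rho_0-1\|_{n-1})$. ∎

## References

1. S. Angenent, *Nonlinear analytic semiflows*, Proc. Roy. Soc. Edinburgh Sect. A 115 (1990).
2. H. Bahouri, J.-Y. Chemin, R. Danchin, *Fourier Analysis and Nonlinear Partial Differential Equations*, Springer, 2011.
3. R. Danchin, *Global existence in critical spaces for compressible Navier–Stokes equations*, Invent. Math. 141 (2000).
4. R. Danchin, *A Lagrangian approach for the compressible Navier–Stokes equations*, Ann. Inst. Fourier 64 (2014).
5. R. Danchin, *Global solutions for two-dimensional viscous pressureless flows with large variations of density*, Probab. Math. Phys. 5 (2024).
6. R. Danchin, *High viscosity limit for the multi-dimensional compressible Navier–Stokes equations*, arXiv:2603.15209.
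7. R. Danchin, J. Xu, *Optimal time-decay estimates for the compressible Navier–Stokes equations in the critical $L^p$ framework*, Arch. Ration. Mech. Anal. 224 (2017).
8. B. Haspot, *Existence of global strong solutions in critical spaces for barotropic viscous fluids*, Arch. Ration. Mech. Anal. 202 (2011).
9. D. Hoff, *Global solutions of the Navier–Stokes equations for multidimensional compressible flow with discontinuous initial data*, J. Differential Equations 120 (1995).
10. X. Huang, J. Li, Z. Xin, *Global well-posedness of classical solutions with large oscillations and vacuum to the three-dimensional isentropic compressible Navier–Stokes equations*, Comm. Pure Appl. Math. 65 (2012).
11. F. Li, J. Ni, Z. Zhang, *Uniform stability and optimal time decay rate of the compressible pressureless Navier–Stokes system in the critical regularity framework*, arXiv:2511.02321.
12. J. Ni, Z. Zhang, *High Mach number limit of the compressible Navier–Stokes equations in critical Besov spaces*, arXiv:2606.09808.
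13. M. Vishik, *Hydrodynamics in Besov spaces*, Arch. Ration. Mech. Anal. 145 (1998).
14. C. Wang, W. Wang, Z. Zhang, *Global well-posedness of compressible Navier–Stokes equations for some classes of large initial data*, arXiv:1111.2203.
15. H. Xu, *Gaussian bounds of fundamental matrix and maximal $L^1$ regularity for Lamé system with rough coefficients*, arXiv:2104.12251.
16. L. Xu, X. Zhong, *Pressure effects on critical scaling and global low-regularity solutions for compressible Navier–Stokes system*, arXiv:2606.11575.
17. L. Xu, X. Zhong, *Scaling-invariant smallness and global strong solutions to the three-dimensional isentropic compressible Navier–Stokes equations with a non-vacuum far-field density*, arXiv:2611.22550.
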